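\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1.1in]{geometry}

\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\oK}{\overline{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\agf}{\mathsf{f}}
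\newcommand{\Nm}{\mathrm{N}}
\newcommand{\id}{\mathrm{id}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Drinfeld modular forms at algebraic points]{Special values of nearly holomorphic Drinfeld modular forms at arbitrary algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Nearly holomorphic modular forms, Drinfeld modular forms, periods of Drinfeld modules, algebraic independence}

\subjclass[2020]{Primary 11J93, 11F52; Secondary 11G09}

\begin{abstract}
Chen and Gezmi\c{s} proved that the non-zero values of an arithmetic nearly holomorphic Drinfeld modular form at CM points are algebraically independent when the CM fields are distinct. We remove the CM hypothesis: independence holds at any pairwise non-isogenous points with algebraic moduli, and over every coefficient ring. For Drinfeld modular forms of arbitrary rank, we find the exact transcendence degree of the values at any finite set of algebraic points. The rank two criterion persists in prime rank outside an explicit exceptional set, and it fails in every composite rank. These results follow from the determination of all algebraic relations among the periods and quasi-periods of finitely many Drinfeld modules, with no condition on their endomorphism rings.
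\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical setting and motivation}
Let $z$ be a point of the complex upper half plane whose $j$-invariant is algebraic. The value at $z$ of a modular form of weight $k$ with algebraic Fourier coefficients is an algebraic multiple of $(\omega/\pi)^k$, where $\omega$ is a period of an elliptic curve over $\overline{\QQ}$. Shimura showed that the same is true for nearly holomorphic modular forms, provided that $z$ is a CM point \cite[\S12]{Shi07}. At the remaining points, the value of a nearly holomorphic form also involves quasi-periods, as well as the periods of the complex conjugate curve. The algebraic relations among such values are thus a question about the periods of a product of elliptic curves, and the answer is predicted by Grothendieck's period conjecture.

Over function fields, Chang \cite{Cha12} proved the algebraic independence of the values of Drinfeld modular forms at CM points with distinct CM fields. Chen and Gezmi\c{s} \cite{CG23} introduced nearly holomorphic Drinfeld modular forms and extended this theorem to them. Our aim is to treat all points with algebraic moduli, and then to settle the same question for modular forms of every rank.

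\subsection{Nearly holomorphic Drinfeld modular forms}\label{SS:nearly}
Let $q$ be a power of a prime $p$, and put $A:=\Fq[\theta]$, $K:=\Fq(\theta)$ and $K_\infty:=\Fq((1/\theta))$. Let $\CI$ be the completion of an algebraic closure of $K_\infty$, and let $\oK$ be the algebraic closure of $K$ in $\CI$. Algebraic independence is understood over $\oK$ unless another field is named. We write $x\sim y$ if $x/y\in\oK^\times$, and we denote the Carlitz period by $\tilde\pi$.

A point $z\in\Omega:=\CI\setminus K_\infty$ is called \emph{algebraic} if its $j$-invariant lies in $\oK$. Equivalently, there is $\omega_z\in\CI^\times$ such that $\omega_z(Az+A)$ is the period lattice of a Drinfeld module over $\oK$. We then set $\varpi_z:=\omega_z/\tilde\pi$. The CM points, which are the points quadratic over $K$, are algebraic. Two points give isogenous Drinfeld modules exactly when they lie in the same $\GL_2(K)$-orbit.

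Let $\psi$ be a continuous $K_\infty$-automorphism of $\CI$, and let $E$ be Gekeler's false Eisenstein series \cite[\S8]{Gek88}. On the set where $\psi(z)\neq z$, consider the function
\[
E_2(z):=E(z)-\frac{1}{\tilde\pi(z-\psi(z))}
\]
of \cite{CG23}. By the structure theorem in \cite[\S3.2]{CG23}, a nearly holomorphic Drinfeld modular form of weight $k$ with expansion coefficients in $\oK$ is a sum $\sum_j g_jE_2^j$, where $g_j$ is a Drinfeld modular form of weight $k-2j$ with expansion coefficients in $\oK$. We call these forms \emph{arithmetic}. The Maass--Shimura derivatives $\delta_k^rf$ of an arithmetic modular form $f$ are examples. Chen and Gezmi\c{s} showed that the non-zero values of an arithmetic form of positive weight at CM points are algebraically independent if and only if the CM fields are distinct \cite[Thm.~1.5.4 and \S6.3]{CG23}.

Our first result is proved in \S5, where it is stated for an arbitrary coefficient ring (Theorem~\ref{T:nearly}).

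\begin{theorem}\label{T:A}
Let $z_1,\dots,z_n\in\Omega$ be algebraic points in distinct $\GL_2(K)$-orbits such that $\psi(z_i)\neq z_i$, where $\psi$ may depend on $i$.
\begin{itemize}
\item[(i)] The numbers $\tilde\pi,\varpi_{z_1},\dots,\varpi_{z_n}$, together with $z_i$ and $E_2(z_i)$ for all $i$ such that $z_i$ is not a CM point, are algebraically independent.
\item[(ii)] Let $\ff_1,\dots,\ff_n$ be arithmetic nearly holomorphic Drinfeld modular forms of non-zero weights with $\ff_i(z_i)\neq0$. Then $\tilde\pi,\ff_1(z_1),\dots,\ff_n(z_n)$ are algebraically independent.
\end{itemize}
\end{theorem}

\begin{remark}
Every value of an arithmetic form on the orbit of $z_i$ is a rational expression in the numbers listed in (i); see \eqref{E:value}. Hence (i) also describes the relations among values at isogenous points. The assumption that the points are algebraic cannot be dropped, because a non-constant modular form takes every value in some disc, and $\oK$ is dense in $\CI$.
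\end{remark}

\subsection{Drinfeld modular forms of arbitrary rank}\label{SS:rank}
Let $F$ be a global function field with constant field $\Fq$, and let $B\subset F$ be the ring of functions regular away from a place $\infty$. We choose $\theta\in B$ which is not a $p$-th power. Then $F$ is a finite separable extension of $K$, which we embed in $\oK$.

Fix $r\geq2$ and a finitely generated $B$-module $Y\subset F^r$ of rank $r$, whose elements are row vectors. Let $\Omega^r$ be the set of column vectors $z\in\CI^r$ whose entries are linearly independent over $F_\infty$ and whose last entry is $1$. For $\gamma\in\GL_r(F)$, let $j(\gamma;z)$ be the last entry of $\gamma z$ and put $\gamma\cdot z:=j(\gamma;z)^{-1}\gamma z$. A point $z$ determines a lattice and a field,
\[
\Lambda_z:=Yz\subset\CI,\qquad L_z:=\{c\in\CI\mid cF\Lambda_z\subseteq F\Lambda_z\}.
\]
We call $z$ \emph{algebraic} if some multiple $\omega_z\Lambda_z$ is the period lattice of a Drinfeld module over $\oK$, and we call it a \emph{CM point} if $[L_z:F]=r$. We do not require $L_z/F$ to be separable. For a finite extension $L\subset\oK$ of $K$ of inseparable degree $p^e$, define
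\begin{equation}\label{E:chi}
\chi_L:\Aut(\oK/K)\to\QQ,\qquad \chi_L(\sigma):=\begin{cases}p^{-e}&\text{if }\sigma|_L=\id,\\0&\text{otherwise.}\end{cases}
\end{equation}
Arithmetic meromorphic modular forms on $\Omega^r$ are defined in \S\ref{SS:arith}, where we also prove our second result.

\begin{theorem}\label{T:B}
Let $z_1,\dots,z_n\in\Omega^r$ be algebraic points. For each $i$, let $f_i$ be an arithmetic meromorphic Drinfeld modular form of non-zero weight which is holomorphic and non-zero at $z_i$. Let $\mathcal{Z}$ be a set of representatives for the $\GL_r(F)$-orbits of the non-CM points among the $z_i$, and write each such point as $z_i=\gamma_i\cdot z$ with $z\in\mathcal{Z}$. Then
\begin{multline*}
\trdeg_{\oK}\oK\big(f_1(z_1),\dots,f_n(z_n)\big)=\dim_{\QQ}\Span_{\QQ}\{\chi_{L_{z_i}}-\chi_F\mid z_i\text{ is a CM point}\}\\
+\sum_{z\in\mathcal{Z}}\dim_{L_z}\Span_{L_z}\{j(\gamma_i;z)\mid z_i\in\GL_r(F)\cdot z\}.
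\end{multline*}
\end{theorem}

In particular, values at pairwise non-isogenous non-CM points are always algebraically independent. Let us say that \emph{independence holds in rank $r$} if the values in Theorem~\ref{T:B} are algebraically independent whenever the $z_i$ lie in distinct orbits. Recall that two finite separable extensions of $F$ are \emph{arithmetically equivalent} if $\Aut(\oK/F)$ acts on their sets of $F$-embeddings with the same permutation character. The following is proved in \S\ref{SS:CM}.

\begin{theorem}\label{T:C}
\begin{itemize}
\item[(i)] In every rank, the values in Theorem~\ref{T:B} are algebraically independent if the $z_i$ lie in distinct orbits and the fields $L_{z_i}$ of the CM points are pairwise linearly disjoint over $F$.
\item[(ii)] Let $r$ be prime. Independence fails in rank $r$ if and only if $F$ has two non-conjugate arithmetically equivalent extensions of degree $r$, each with a single place above $\infty$. In particular, it holds unless $r=11$ or $r=(Q^d-1)/(Q-1)$ for a prime power $Q$ and some $d\geq3$.
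\item[(iii)] If $r$ is composite, then independence fails in rank $r$.
\end{itemize}
\end{theorem}

\begin{remark}
For $B=A$, Chen and Gezmi\c{s} \cite[Thm.~1.3.4]{CG25} obtained the case of (i) in which all the points are CM points and all the fields are Galois over $K$. For the exceptional primes in (ii), we do not decide over which fields $F$ such a pair of extensions exists.
\end{remark}

\subsection{Periods and quasi-periods of several Drinfeld modules}\label{SS:periods}
Let $\phi_1,\dots,\phi_n$ be Drinfeld $A$-modules over $\oK$. Let $r_i$ be the rank of $\phi_i$, let $\Lambda_i$ be its period lattice, and let $P_i\in\GL_{r_i}(\CI)$ be its matrix of periods and quasi-periods (see \S\ref{SS:DM}). Put
\[
V_i:=K\Lambda_i\subset\CI,\qquad L_i:=\{c\in\CI\mid cV_i\subseteq V_i\},\qquad s_i:=\dim_{L_i}V_i.
\]
Thus $\phi_i$ has CM if and only if $s_i=1$. Drinfeld $B$-modules are included as the case $F\subseteq L_i$.

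We call $\phi_i$ and $\phi_j$ \emph{twist-isogenous} if $V_j=\{cv^{p^a}\mid v\in V_i\}$ for some $c\in\CI^\times$ and $a\in\ZZ$. If $a\geq0$, the entries of $P_j$ then lie in the field $\oK(P_i)$ (Remark~\ref{R:twist}). So one member of such a pair can always be discarded.

For a finite extension $L/K$, let $T_L:=\Res_{L/K}\mathbb{G}_m$. Choose a finite extension $M\subset\oK$ of $K$ containing every $L_i$, and let $S$ be the image of the homomorphism of algebraic groups
\[
\Nm:=(\Nm_{M/L_1},\dots,\Nm_{M/L_n}):T_M\longrightarrow T:=T_{L_1}\times\dots\times T_{L_n}
\]
given by the norms. Writing $\det g:=(\det_{L_i}g_i)_i\in T$, we define
\[
G:=\Big\{g=(g_i)_i\in\prod_{i=1}^n\Res_{L_i/K}\GL_{L_i}(V_i)\ \Big|\ \det g\in S\Big\}.
\]
The theorems above are consequences of our last result, which is proved in \S3.

\begin{theorem}\label{T:D}
Assume that no two of the $\phi_i$ without CM are twist-isogenous. Then the $t$-motivic Galois group of $\phi_1\times\dots\times\phi_n$ is $G$. Moreover, there are matrices $C_i\in\GL_{r_i}(\oK)$ such that $(C_1P_1,\dots,C_nP_n)$ is a generic point of $G$ over $\oK$. In particular,
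\[
\trdeg_{\oK}\oK(P_1,\dots,P_n)=\dim S+\sum_{i=1}^n[L_i:K](s_i^2-1).
\]
\end{theorem}

A combinatorial formula for $\dim S$ is given in Proposition~\ref{P:dim}. If some $L_i$ is inseparable over $K$, then $G$ is not reductive and $S$ is not a torus.

\begin{remark}
The case $n=1$ is the theorem of Chang and Papanikolas \cite{CP12}, which we use. For several modules, the transcendence degree was found by Chang \cite{Cha12} for CM modules of rank two, and by Chen and Gezmi\c{s} \cite{CG25} for CM modules whose fields are Galois and pairwise linearly disjoint over $K$. The separable CM case also overlaps with the analogue of Shimura's conjecture on period symbols, proved by Brownawell, Chang, Papanikolas and Wei \cite{BCPW22}. Maurischat and Namoijam \cite{MN26} allow modules without CM, assuming that for some prime $\mathfrak{p}$ the $\mathfrak{p}$-power torsion fields are linearly disjoint over that of the Carlitz module. They also treat hyperderivatives of periods, which we do not consider.

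For $n=2$, Duan and Fang \cite{DF26} determined the image of the adelic Galois representation up to commensurability, and they identified Frobenius twists as the obstruction to independence. Since Galois images lie in the motivic Galois group, their theorem offers another route to the case of two modules and to Proposition~\ref{P:SL}. Our proof does not use it.
\end{remark}

\begin{remark}
We work in the framework of Papanikolas \cite{Pap08}. The lower bounds for the Galois group come from a single element of it, defined over $\CI((t-\theta))$. This element is a concrete form of the lattice in Pink's Hodge theory \cite{Pin97}. Its use together with Goursat's lemma follows the familiar pattern for abelian varieties (cf.\ \cite{Rib76}), and $\Nm$ plays the role of the reflex norm.
\end{remark}

\subsection{Outline of the paper}
In \S2, we recall quasi-periods and the results of Papanikolas and of Chang and Papanikolas. In \S3, we compute the Galois group and prove Theorem~\ref{T:D}. Theorems~\ref{T:B} and~\ref{T:C} are deduced in \S4. In \S5, we express $E_2$ through periods and quasi-periods and prove Theorem~\ref{T:A}.

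\section{Preliminaries and Background}
This section fixes our notation for periods and Galois groups. We refer to \cite{Gek89a}, \cite[\S4.2]{Pel08} and \cite[\S3]{CP12} for the standard facts that we quote.

\subsection{Drinfeld modules and quasi-periods}\label{SS:DM}
Let $L/K$ be a finite extension of inseparable degree $p^e$. Since $K$ is a function field in one variable over a perfect field, the maximal separable subextension of $L$ is $L^{p^e}$, and
\begin{equation}\label{E:insep}
L=L^{p^e}\otimes_KK(\theta^{1/p^e}).
\end{equation}
We write $O_L$ for the integral closure of $A$ in $L$.

For an $A$-lattice $\Lambda\subset\CI$, let $\exp_\Lambda$ be its exponential function and $\phi^\Lambda$ its Drinfeld module. We call $\Lambda$ \emph{algebraic} if $\phi^\Lambda$ is defined over $\oK$, or equivalently if $\exp_\Lambda$ has coefficients in $\oK$. A lattice commensurable with an algebraic lattice is algebraic. If $\Lambda$ and $c\Lambda$ are both algebraic, then comparing coefficients gives $c\in\oK$.

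Let $\Lambda$ be algebraic of rank $r$, let $\phi=\phi^\Lambda$, and write $\phi_\theta=\theta+b_1\tau+\dots+b_r\tau^r$, where $\tau$ is the $q$-th power map. Define $V$, $L$ and $s$ as in \S\ref{SS:periods}. The algebra $L\otimes_KK_\infty$ embeds in $\CI$, so $L$ has a single place above $\infty$.

For $m\in\CI[\tau]\tau$, there is a unique entire $\Fq$-linear function $\cF_m$ without linear term such that
\begin{equation}\label{E:qp}
\cF_m(\theta x)-\theta\cF_m(x)=m(\exp_\Lambda(x)).
\end{equation}
Its restriction to $\Lambda$ extends to a $K$-linear map $\eta_m:V\to\CI$. Let
\[
H:=\{\eta_m\mid m\in\oK[\tau]\tau\}.
\]
The \emph{quasi-periods} of $\phi$ are the values of the elements of $H$. The space $H$ contains the inclusion $\ell:V\to\CI$, since $\ell=-\eta_{\phi_\theta-\theta}$. The maps $\eta_\tau,\dots,\eta_{\tau^r}$ form a basis of $H$ over $\oK$. By the de Rham isomorphism \cite{Gek89a}, they also form a basis of $\Hom_K(V,\CI)$ over $\CI$. For an $A$-basis $\lambda_1,\dots,\lambda_r$ of $\Lambda$, the \emph{period matrix} of $\phi$ is
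\[
P:=\big(\eta_{\tau^j}(\lambda_k)\big)_{1\leq j,k\leq r}\in\GL_r(\CI).
\]
We use the same basis to identify $\GL(V)$ with $\GL_r$.

If $\Lambda'\supseteq\Lambda$ has finite index, then $\exp_{\Lambda'}=u\circ\exp_\Lambda$ for some $u\in\oK[\tau]$. The function attached to $m$ and $\Lambda'$ is then $\cF_{mu}$, so $H$ depends only on $V$. Replacing $\Lambda$ by $O_L\Lambda$, we may therefore assume in \S2 and \S3 that \emph{each lattice is stable under its ring $O_L$}. For $c\in O_L$, we write $\phi_c\in\oK[\tau]$ for the corresponding endomorphism.

\begin{lemma}\label{L:twist}
Let $a\geq0$ and suppose that $\theta^{1/p^a}\in L$. Then $\Lambda':=\{\lambda^{p^a}\mid\lambda\in\Lambda\}$ is an algebraic $A$-lattice with endomorphism field $L^{p^a}$. Each of its quasi-periods is the $p^a$-th power of a quasi-period of $\phi$.
\end{lemma}

\begin{proof}
Put $u:=\theta^{1/p^a}$. The first assertion follows from $u\Lambda\subseteq\Lambda$ and the identity $\exp_{\Lambda'}(x^{p^a})=\exp_\Lambda(x)^{p^a}$. Let $\cF'$ be the function attached to $\Lambda'$ and $m'\in\oK[\tau]\tau$, and set $\cF(x):=\cF'(x^{p^a})^{1/p^a}$. Then $\cF(ux)-u\cF(x)=m(\exp_\Lambda(x))$, where $m$ is obtained from $m'$ by taking $p^a$-th roots of the coefficients. Iterating this identity, we get
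\[
\cF(\theta x)-\theta\cF(x)=\sum_{j=0}^{p^a-1}u^{p^a-1-j}\,m\phi_{u^j}(\exp_\Lambda(x)).
\]
Hence $\cF$ satisfies \eqref{E:qp} for an element of $\oK[\tau]\tau$.
\end{proof}

\begin{remark}\label{R:twist}
Suppose that $V_j=cV_i^{p^a}$ with $a\geq0$. Then $L_j=L_i^{p^a}$ contains $\theta$, so Lemma~\ref{L:twist} applies to $\phi_i$. It shows that $c\in\oK$ and that the entries of $P_j$ lie in $\oK(P_i)$. Moreover, $r_i=p^ar_j$. Thus twist-isogenous modules are isogenous if their ranks are equal, or if both endomorphism fields are separable over $K$.
\end{remark}

\subsection{Galois groups}\label{SS:Galois}
Let $t$ be a variable. \emph{Every ring containing $\Fq(t)$ is regarded as a $K$-algebra through $\theta\mapsto t$.} This convention applies to tensor products over $K$ and to points of algebraic groups over $K$.

Let $\mathbb{T}\subset\CI[[t]]$ be the Tate algebra of the closed unit disc, and let $\mathbb{L}$ be its fraction field. Twisting, given by $(\sum c_it^i)^{(1)}:=\sum c_i^qt^i$, is an automorphism of $\mathbb{L}$ with fixed field $\Fq(t)$. We let $\tau$ act on $\mathbb{L}$ by twisting.

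Write $\exp_\Lambda(x)=\sum_j\alpha_jx^{q^j}$. The Anderson generating function of $\lambda\in\Lambda$ is
\[
\agf_\lambda:=\sum_{i\geq0}\exp_\Lambda\Big(\frac{\lambda}{\theta^{i+1}}\Big)t^i=\sum_{j\geq0}\frac{\alpha_j\lambda^{q^j}}{\theta^{q^j}-t}.
\]
It is meromorphic on $\CI$, with at most a simple pole at $\theta$, of residue $-\lambda$. For $j\geq1$, its twist $\agf_\lambda^{(j)}$ is regular at $\theta$, with value $\eta_{\tau^j}(\lambda)$. Furthermore, $\agf_{\theta\lambda}=t\agf_\lambda$, and $\agf_{c\lambda}=\phi_c(\agf_\lambda)$ for $c\in O_L$. The matrix $\Upsilon:=(\agf_{\lambda_k}^{(j-1)})_{1\leq j,k\leq r}$ lies in $\GL_r(\mathbb{T})$ and satisfies
\begin{equation}\label{E:Ups}
\Upsilon^{(1)}=\Theta\Upsilon,\qquad \Upsilon^{(1)}(\theta)=P.
\end{equation}
Here $\Theta$ is a companion matrix over $\oK[t]$, and $\det\Theta\in\oK^\times\cdot(t-\theta)$.

For a family $\phi_1,\dots,\phi_n$, let $\Upsilon$, $\Theta$ and $P$ denote the block diagonal matrices with blocks $\Upsilon_i$, $\Theta_i$ and $P_i$. Let $Z$ be the Zariski closure of $\Upsilon$ in $\prod_i\GL_{r_i}$ over $\oK(t)$.

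\begin{theorem}[Papanikolas \cite{Pap08}, Chang and Papanikolas \cite{CP12}]\label{T:Pap}
There is a smooth connected closed $K$-subgroup $\cG\subseteq\prod_i\GL(V_i)$, called the $t$-motivic Galois group of the family, with the following properties.
\begin{itemize}
\item[(i)] The variety $Z$ is a torsor under $\cG_{\oK(t)}$, which acts by right multiplication.
\item[(ii)] We have $\dim\cG=\trdeg_{\oK}\oK(P_1,\dots,P_n)$.
\item[(iii)] The group $\cG$ projects onto the Galois group of every subfamily.
\item[(iv)] The Galois group of $\phi_i$ alone is $\Res_{L_i/K}\GL_{L_i}(V_i)$.
\end{itemize}
\end{theorem}

\begin{proof}
We explain how to pass from the cited statements to this form. The matrix $\Psi:=((\Upsilon^{(1)})^{\mathrm{tr}})^{-1}$ satisfies $\Psi^{(-1)}=\Theta^{\mathrm{tr}}\Psi$. Up to a constant change of basis, it is the rigid analytic trivialization of \cite[\S3.4]{CP12}. Smoothness, (i) and (ii) follow from \cite[Thms.~4.2.11, 4.3.1, 4.5.10 and 5.2.2]{Pap08} on taking inverse transposes.

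A meromorphic function on $\CI$ which is algebraic over $\CI(t)$ is rational, because a polynomial multiple of it is entire and of polynomial growth. Hence $\oK(t)$ is algebraically closed in $\oK(t)(\Upsilon)$. So $Z$ is geometrically irreducible and $\cG$ is connected. Part (iii) holds because $Z$ dominates the torsor of each subfamily.

For (iv), take $n=1$ and $c\in O_L$. The identity $\agf_{c\lambda}=\phi_c(\agf_\lambda)$ gives $\Upsilon c=U_c\Upsilon$ for a matrix $U_c$ over $\oK[t]$. Every point of $Z$ satisfies the same equation, so $\cG$ commutes with $L$. By \cite[Thm.~1.2.2]{CP12}, the field $\oK(P)$ has transcendence degree $r^2/[L:K]$. This is the dimension of the connected group $\Res_{L/K}\GL_L(V)$, and (iv) follows.
\end{proof}

\section{The Galois group of a product of Drinfeld modules}
The goal of this section is Theorem~\ref{T:D}. We first construct a special element of $\cG$. With its help, we show that $\cG$ contains the kernel of $\det$ and that $\det\cG\supseteq S$. The reverse inclusion comes from Lang's theorem.

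\subsection{An element attached to the Hodge filtration}
Let $R:=\CI[[t-\theta]]$. Let $\cC$ be an algebraic closure of $\CI((t-\theta))$, with valuation ring $\cO$ and with $t-\theta$ of valuation $1$. The algebraic closure of $\Fq(t)$ in $\cC$ lies in $\cO$, and the residue map $\cO\to\CI$ sends it isomorphically onto $\oK$. Let $\iota:\oK\to\cO$ be the inverse isomorphism, so that $\iota(\theta)=t$. Points over $\cO$ or $\cC$ of algebraic groups over $\oK$ are taken with respect to $\iota$.

We extend the inclusion $\ell_i:V_i\to\CI$ to the map
\[
\ell_i:V_i\otimes_KR\to\CI,\qquad v\otimes a\mapsto a(\theta)v.
\]

\begin{proposition}\label{P:Hodge}
There is $\fh=(\fh_i)_i\in\cG\big(\CI((t-\theta))\big)$ such that $\fh_i(V_i\otimes_KR)=\ker\ell_i$ for all $i$.
\end{proposition}

\begin{proof}
Call $\zeta\in\oK$ \emph{good} if $Z$ has a point over $\oK((t-\zeta))$ lying in $\prod_i\GL_{r_i}(\oK[[t-\zeta]])$. Since $Z$ is smooth, it has a point over a finite separable extension of $\oK(t)$. This extension embeds in $\oK((t-\zeta))$ for almost all $\zeta$. Hence all but finitely many $\zeta$ are good.

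Suppose that $\zeta^q\neq\theta$ is good, and let $X$ be a point which shows this. If a polynomial $\mathsf{p}$ over $\oK(t)$ vanishes at $\Upsilon$, then $\mathsf{p}^{(1)}(\Theta\Upsilon)=0$ by \eqref{E:Ups}, and so $\mathsf{p}^{(1)}(\Theta X)=0$. Thus $(\Theta X)^{(-1)}$ is a point of $Z$ over $\oK((t-\zeta))$. As $\Theta$ is invertible at $\zeta^q$, we see that $\zeta$ is good. Descending from $\theta^{q^N}$ with $N$ large, we conclude that $\theta$ is good.

Let $X$ be a point showing that $\theta$ is good, and put $\fh:=\Upsilon^{-1}X$. This is a point of $\cG$ by Theorem~\ref{T:Pap}(i). It remains to check that $\Upsilon_i(\ker\ell_i)=R^{r_i}$. For $v\in V_i\otimes R$, only the first entry of $\Upsilon_iv$ can have a pole at $\theta$. That pole is at most simple and has residue $-\ell_i(v)$. Hence $\Upsilon_i(\ker\ell_i)\subseteq R^{r_i}$. By \eqref{E:Ups}, $\det\Upsilon_i$ has a simple pole at $\theta$, while $\ker\ell_i$ has colength one. So the inclusion is an equality.
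\end{proof}

\subsection{The semisimple part}
For $\sigma\in\Hom_K(L_i,\oK)$, put $V_{i,\sigma}:=V_i\otimes_{L_i,\sigma}\oK$. We write $\id$ for the inclusion $L_i\subset\oK$. Consider the natural surjection
\[
\pi_i=(\pi_{i,\sigma})_\sigma:\GL_{s_i}(L_i\otimes_K\oK)\longrightarrow\Pi_i:=\prod_\sigma\PGL(V_{i,\sigma}).
\]
Its kernel is solvable, being generated by scalars and by the matrices congruent to $1$ modulo the nilradical. Let $\pi:=(\pi_i)_i:\cG(\oK)\to\prod_i\Pi_i$.

\begin{lemma}\label{L:sep}
Suppose that every $L_i$ is separable over $K$, and that no two of the $\phi_i$ without CM are isogenous. Then $\pi$ is surjective.
\end{lemma}

\begin{proof}
Only the indices with $s_i\geq2$ matter. For these, $\PGL(V_{i,\sigma})$ is a non-abelian simple group, and $\cG(\oK)$ maps onto it by Theorem~\ref{T:Pap}. Call two distinct pairs $(i,\sigma)$ and $(j,\rho)$ \emph{linked} if $\pi_{i,\sigma}$ and $\pi_{j,\rho}$ have the same kernel in $\cG(\oK)$. By Goursat's lemma and induction, a group which maps onto finitely many non-abelian simple groups with distinct kernels maps onto their product. So it suffices to show that there are no linked pairs.

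Suppose that $(i,\sigma)$ and $(j,\rho)$ are linked. The image of $\cG(\oK)$ in $\PGL(V_{i,\sigma})\times\PGL(V_{j,\rho})$ is closed, and it is the graph of an isomorphism of abstract groups. Comparing dimensions gives $s_i=s_j=:s$. Every automorphism of $\PGL_s(\oK)$ is a product of an inner automorphism, a field automorphism $\alpha$, and possibly the inverse transpose \cite[Thm.~30]{Ste68}. In our case, restriction to diagonal matrices shows that the graph of $\alpha$ is a closed subgroup of $\mathbb{G}_m^2$ which projects bijectively to both factors. Hence $\alpha(x)=x^{p^a}$ for some $a\in\ZZ$. After choosing bases, we therefore have
\begin{equation}\label{E:link}
\pi_{j,\rho}(g)=C\,\alpha(\pi_{i,\sigma}(g))^{*}\,C^{-1},
\end{equation}
where $C\in\GL_s(\oK)$ and $*$ is the identity or the inverse transpose. Up to a power of Frobenius applied to both sides, this is an identity between morphisms on the reduced variety $\cG_{\oK}$. So it also holds for $g=\fh\in\cG(\cC)$.

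Define the \emph{type} of an element of $\PGL_s(\cC)$ to be the multiset of valuations of the elementary divisors over $\cO$ of a lift, taken up to a common translation. Since $L_i/K$ is separable, $V_i\otimes_K\cO=\bigoplus_\sigma V_{i,\sigma}\otimes\cO$, and $\ell_i$ vanishes on the summands with $\sigma\neq\id$. By Proposition~\ref{P:Hodge}, the element $\pi_{i,\sigma}(\fh)$ has type $\{1,0,\dots,0\}$ if $\sigma=\id$, and type $\{0,\dots,0\}$ otherwise. Conjugation by $C$ preserves types, $\alpha$ multiplies them by $p^a$, and the inverse transpose multiplies them by $-1$. Hence \eqref{E:link} shows that, for every linked pair, $\sigma=\id$ if and only if $\rho=\id$.

As $\cG$ is defined over $K$, the pairs $(i,w\sigma)$ and $(j,w\rho)$ are linked for every $w\in\Aut(\oK/K)$. We may thus assume that $\sigma=\rho=\id$, and then $i\neq j$. Moreover, $w$ is trivial on $L_i$ if and only if it is trivial on $L_j$. Hence $L_i=L_j=:L$. Comparing types once more, we find that $a=0$, and that $*$ is the identity if $s\geq3$. For $s=2$ the inverse transpose is inner, so we may take $*$ to be the identity in all cases.

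The image of $\cG_L$ in $\PGL_L(V_i)\times\PGL_L(V_j)$ is a smooth subgroup defined over $L$. Over $\oK$, it is the graph of conjugation by $C$. So this conjugation is defined over $L$, and after scaling we may assume that $C$ is an $L$-linear isomorphism $V_i\to V_j$. On the $\id$-components, \eqref{E:link} now reads $\fh_jC=cC\fh_i$ for some $c\in\cC^\times$. Taking determinants shows that $c\in\cO^\times$. We reduce modulo the maximal ideal of $\cO$ and compare images. This shows that $C$ maps the kernel of $\ell_i:V_i\otimes_L\CI\to\CI$ onto the kernel of $\ell_j:V_j\otimes_L\CI\to\CI$. Therefore $\ell_j\circ C=c'\ell_i$ for some $c'\in\CI^\times$, that is, $V_j=c'V_i$. So $\phi_i$ and $\phi_j$ are isogenous, which is a contradiction.
\end{proof}

We now allow inseparable endomorphism fields.

\begin{proposition}\label{P:SL}
If no two of the $\phi_i$ without CM are twist-isogenous, then $\cG(\oK)$ contains $\prod_i\SL_{s_i}(L_i\otimes_K\oK)$.
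\end{proposition}

\begin{proof}
We first show that $\pi$ is surjective. Let $p^{e_i}$ be the inseparable degree of $L_i/K$, and let $\tilde\phi_i$ be the module with lattice $\Lambda_i^{p^{e_i}}$ given by Lemma~\ref{L:twist}. Its endomorphism field is the maximal separable subextension of $L_i$, and its invariant $s_i$ is unchanged. Hence its group $\tilde\Pi_i$ has the same dimension as $\Pi_i$. Lemma~\ref{L:sep} applies to the family $(\tilde\phi_i)_i$.

Let $\cG'$ be the Galois group of all the $\phi_i$ and $\tilde\phi_i$ together. It maps onto $\prod_i\tilde\Pi_i$. By Lemma~\ref{L:twist} and Theorem~\ref{T:Pap}(ii), the surjection $\cG'\to\cG$ has finite kernel. For a connected linear algebraic group $\mathcal{H}$ over $\oK$, let $\mathrm{ss}(\mathcal{H})$ be the dimension of its quotient by the radical. This number does not increase under a surjection, and it is unchanged if the kernel is finite or solvable. Therefore
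\[
\dim\pi(\cG)\geq\mathrm{ss}(\pi(\cG))=\mathrm{ss}(\cG)=\mathrm{ss}(\cG')\geq\sum_i\dim\tilde\Pi_i=\sum_i\dim\Pi_i,
\]
and $\pi$ is surjective.

Fix $i$ with $s_i\geq2$, and consider the normal subgroup $\{g\in\cG(\oK)\mid\pi_j(g_j)=1\text{ for all }j\neq i\}$. It maps onto the perfect group $\Pi_i$, and its $j$-th component is solvable for $j\neq i$. Hence a sufficiently high derived subgroup $N$ of it has trivial $j$-th component for all $j\neq i$ and still maps onto $\Pi_i$. By Theorem~\ref{T:Pap}(iii) and (iv), $N$ is a normal subgroup of $\GL_{s_i}(L_i\otimes_K\oK)$. The quotient by $N$ is a quotient of $\ker\pi_i$, so it is solvable. On the other hand, $\SL_{s_i}(L_i\otimes_K\oK)$ is perfect, because $L_i\otimes_K\oK$ is a finite product of local rings with infinite residue fields. It is therefore contained in $N$.
\end{proof}

\subsection{The determinant}
No hypothesis on the family is needed in this subsection. Let $p^e$ be the inseparable degree of $M/K$ and put $u:=\theta^{1/p^e}$. By \eqref{E:insep},
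\begin{equation}\label{E:split}
M\otimes_K\oK=\prod_{\sigma\in\Hom_K(M,\oK)}\oK[\delta]/(\delta^{p^e}),\qquad \delta:=u\otimes1-1\otimes u.
\end{equation}

\begin{proposition}\label{P:lower}
We have $S\subseteq\det\cG$.
\end{proposition}

\begin{proof}
For a finite extension $L\subset\oK$ of $K$, let $\mathfrak{m}_L$ be the kernel of the map $L\otimes_KR\to\CI$, $c\otimes a\mapsto a(\theta)c$. By \eqref{E:insep} and Hensel's lemma, $L\otimes_KR$ is a product of discrete valuation rings indexed by $\Hom_K(L,\oK)$. For $L=M$, each factor is $R[t^{1/p^e}]$. So $\mathfrak{m}_M$ is generated by the element $x$ whose $\id$-component is $u\otimes1-1\otimes u$ and whose other components are $1$. Here the second $u$ is regarded as a constant in $R$.

An endomorphism of a finite free $L\otimes_KR$-module with cokernel $(L\otimes_KR)/\mathfrak{m}_L$ has a determinant which generates $\mathfrak{m}_L$. For $L=L_i$, this applies both to $\fh_i$ and to multiplication by $x$ on $M\otimes_KR$. Hence $\Nm(x)\in\det(\fh)\,T(R)$. Let $\nu$ be the composite
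\[
T_M\xrightarrow{\ \Nm\ }T\longrightarrow T/\det\cG.
\]
Then $\nu(x)$ is an $R$-valued point of the affine group $T/\det\cG$. We must show that $\nu$ is trivial.

The factors of $(T_M)_{\oK}$ given by \eqref{E:split} are permuted transitively by $\Aut(\oK/K)$. So it is enough to show that $\nu$ is trivial on the factor $T^1$ with index $\id$. Under $\iota$, the element $\delta$ becomes $u\otimes1-1\otimes t^{1/p^e}$. Thus
\[
x=y+\delta\in T^1(\cC),\qquad y:=(t-\theta)^{1/p^e}.
\]
If the connected commutative group $\nu(T^1)$ is non-trivial, then it has a non-trivial homomorphism to $\mathbb{G}_m$ or to $\mathbb{G}_a$. Composing with $\nu$, we obtain a non-trivial homomorphism $\beta$ on $T^1$, defined over $\oK$, such that $\beta(x)$ is an $\cO$-valued point.

If $\beta$ takes values in $\mathbb{G}_m$, then $\beta(x)$ is a non-zero power of $y$, which is not a unit of $\cO$. So $\beta$ takes values in $\mathbb{G}_a$. It then vanishes on scalars, and $\beta(x)=\beta(1+y^{-1}\delta)$. The function $c\mapsto\beta(1+c\delta)$ is a polynomial over $\oK$ without constant term. Since $y^{-1}$ has negative valuation and $\beta(x)\in\cO$, this polynomial is zero. However, the scalars and the elements $1+c\delta$ generate $T^1(\oK)$, because a polynomial in $\delta$ splits into linear factors. Hence $\beta$ is trivial, a contradiction.
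\end{proof}

For the reverse inclusion we use divisors. Let $X_L$ be the base change from $\Fq$ to $\oK$ of the smooth projective curve with function field $L$. It need not be connected, and its ring of rational functions is $L\otimes_K\oK(t)$. Twisting acts on functions through the second factor, and it acts compatibly on divisors. It permutes transitively both the components of $X_L$ and the points above any given place of $L$. We call a divisor of the form $D^{(1)}-D$ a \emph{coboundary}. Let $\Xi_L\in X_L$ be the point given by the inclusion $L\subset\oK$.

\begin{lemma}\label{L:Lang}
\begin{itemize}
\item[(i)] A divisor of total degree zero on $X_L$ is the sum of a principal divisor and a coboundary.
\item[(ii)] If the divisor of $a\in(L\otimes_K\oK(t))^\times$ is a coboundary, then $a=b^{(1)}/b$ for some $b\in(L\otimes_K\oK(t))^\times$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may add a coboundary and assume that the degree is zero on each component. The classes of such divisors are the $\oK$-points of an abelian variety over $\Fq$, on which twisting acts as the Frobenius endomorphism. Lang's theorem then gives (i).

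For (ii), write $\divi(a)=D^{(1)}-D$, and let $D_0$ be a twist-invariant divisor of large degree on every component. The map $b\mapsto b^{(1)}/a$ is a $q$-semilinear bijection of the non-zero finite dimensional space $H^0(X_L,\mathcal{O}_{X_L}(D_0-D))$. By Lang's theorem, it has a fixed vector $b\neq0$. As twisting is transitive on the components, $b$ is non-zero on each of them.
\end{proof}

\begin{proposition}\label{P:upper}
We have $\det\cG\subseteq S$.
\end{proposition}

\begin{proof}
Fix $i$, and write $L$, $V$, $s$ for $L_i$, $V_i$, $s_i$. The $t$-motive $\mathsf{M}:=\oK[\tau]$ of $\phi_i$ is a module over $O_L\otimes_{\Fq}\oK$, where endomorphisms act on the right. It is free over $\oK[t]$ with basis $1,\tau,\dots,\tau^{r_i-1}$, so it is projective over $O_L\otimes_{\Fq}\oK$. Left multiplication by $\tau$ is semilinear and injective, and its cokernel has length one and is supported at $\Xi_L$.

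Let $V^\vee:=\Hom_K(V,K)$. A point $X$ of $Z$ defines, after extension of scalars, an isomorphism from $\mathsf{M}$ to $V^\vee$ which sends $\tau^{j-1}$ to the $j$-th row of $X_i$. For $X=\Upsilon$, it is the map $m\mapsto(\lambda\mapsto m(\agf_\lambda))$. This map is $L$-linear and carries $\tau$ to twisting. Hence $\mathsf{M}$ has constant rank $s$, and the isomorphism is $L$-linear for every point of $Z$. Choose generators of the $s$-th exterior powers of $\mathsf{M}\otimes_{\oK[t]}\oK(t)$ over $L\otimes_K\oK(t)$ and of $V^\vee$ over $L$, and call the first one $\mathsf{d}$. Taking determinants, we obtain a morphism $w_i:Z\to T_L$ over $\oK(t)$ with
\begin{equation}\label{E:w}
w_i(Xg)=w_i(X)\det\nolimits_{L}(g_i)\quad(g\in\cG),\qquad w_i(\Upsilon)^{(1)}=a_i\,w_i(\Upsilon),
\end{equation}
where $a_i\in T_L(\oK(t))$ is defined by $\tau\mathsf{d}=a_i\mathsf{d}$. Away from the points above $\infty$, we have $\divi(\tau\mathsf{d})=\Xi_L+\divi(\mathsf{d})^{(1)}$. So away from these points, $\divi(a_i)$ is the sum of $\Xi_L$ and a coboundary.

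Choose a point $\infty_M$ of $X_M$ above $\infty$. By Lemma~\ref{L:Lang}(i), there is $c\in T_M(\oK(t))$ whose divisor differs from $\Xi_M-\infty_M$ by a coboundary. The norm corresponds to the push-forward of divisors, which sends $\Xi_M$ to $\Xi_{L_i}$. Hence, up to a coboundary, the divisor of $a_i/\Nm_{M/L_i}(c)$ is supported above $\infty$ and has total degree zero. Since $L_i$ has a single place above $\infty$, such a divisor is itself a coboundary. Lemma~\ref{L:Lang}(ii) now gives $b\in T(\oK(t))$ with
\[
(a_i)_i=\Nm(c)\,b^{(1)}/b.
\]
Put $w:=(w_i)_i$. By \eqref{E:w}, the image of $w(\Upsilon)/b$ in $(T/S)(\mathbb{L})$ is fixed by twisting, so it is a point over $\Fq(t)$. As $\Upsilon$ is a generic point of $Z$ over $\oK(t)$, the composite $Z\to T\to T/S$ is constant. The first identity in \eqref{E:w} then shows that $\det\cG\subseteq S$.
\end{proof}

\subsection{Algebraic relations among periods and quasi-periods}

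\begin{proof}[Proof of Theorem~\ref{T:D}]
As a variety, $G$ is isomorphic to $S\times\prod_i\Res_{L_i/K}\SL_{s_i}$. So it is smooth and connected, and it has the stated dimension. Propositions~\ref{P:SL}, \ref{P:lower} and~\ref{P:upper} give $\cG(\oK)=G(\oK)$, and hence $\cG=G$. In particular, $S$ does not depend on $M$.

Consider the $K$-variety $\mathcal{Y}:=(\prod_i\GL_{r_i})/G$. The image of $\Upsilon^{(1)}$ in $\mathcal{Y}$ is a point over $\oK(t)$, because its coset $\Theta Z$ is defined over that field. By \eqref{E:Ups}, it is also a point over $R$. Its coordinates in an affine neighborhood of its reduction therefore lie in $\oK(t)\cap R$. Setting $t=\theta$, we see that the image of $P$ lies in $\mathcal{Y}(\oK)$. Thus there is $C=(C_i)_i\in\prod_i\GL_{r_i}(\oK)$ with $\bg:=CP\in G(\CI)$. By Theorem~\ref{T:Pap}(ii), the point $\bg$ has transcendence degree $\dim G$ over $\oK$, so it is generic.
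\end{proof}

To compute $\dim S$, put $\Sigma_i:=\Hom_K(L_i,\oK)$. Let $\mathcal{X}\subseteq\bigoplus_i\ZZ[\Sigma_i]$ be the subgroup generated by the elements $(\sigma|_{L_1},\dots,\sigma|_{L_n})$ with $\sigma\in\Aut(\oK/K)$. Let $p^{e_i}$ be the inseparable degree of $L_i/K$. For a positive integer $m$ prime to $p$, let $n(i,m)$ be the number of integers $a\geq0$ with $mp^a<p^{e_i}$. Let $\mathcal{X}_m$ be the image of $\mathcal{X}$ in $\bigoplus_i(\ZZ/p^{n(i,m)}\ZZ)[\Sigma_i]$.

\begin{proposition}\label{P:dim}
We have $\dim S=\rank\mathcal{X}+\sum_{p\nmid m}\log_p|\mathcal{X}_m|$. In particular, $\dim S=\rank\mathcal{X}$ if every $L_i$ is separable over $K$.
\end{proposition}

\begin{proof}
In terms of \eqref{E:split}, the component of $\Nm((x_\sigma)_\sigma)$ at $\rho\in\Sigma_i$ is the $p^{e-e_i}$-th power of $\prod_{\sigma|_{L_i}=\rho}x_\sigma$. It equals $1$ if and only if this product is congruent to $1$ modulo $\delta^{p^{e_i}}$. So $\Nm$ has the same kernel on $\oK$-points as the homomorphism
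\[
(x_\sigma)_\sigma\longmapsto\Big(\prod_{\sigma|_{L_i}=\rho}x_\sigma\bmod\delta^{p^{e_i}}\Big)_{i,\rho},
\]
and the two images have the same dimension. The Artin--Hasse exponential identifies the unit group of $\oK[\delta]/(\delta^{p^{e_i}})$ with $\mathbb{G}_m\times\prod_{p\nmid m}W_{n(i,m)}$, compatibly with truncation \cite[Ch.~V, no.~16]{Ser88}. Here $W_k$ is the group of Witt vectors of length $k$. On each factor, our homomorphism is given by an integer matrix whose columns generate $\mathcal{X}$. The image of the toric factor has dimension $\rank\mathcal{X}$. The ring $W(\oK)$ is flat over $\ZZ$, so the image of the $m$-th factor is $\mathcal{X}_m\otimes W(\oK)$. Each cyclic summand of order $p^k$ in $\mathcal{X}_m$ contributes $k$ to its dimension.
\end{proof}

\begin{example}
Let the $\phi_i$ be pairwise non-isogenous, with fields $L_i$ which are separable and pairwise linearly disjoint over $K$. The rank of $\mathcal{X}$ is the dimension of the sum of the spaces $\QQ^{\Sigma_i}$, regarded as spaces of functions on $\Aut(\oK/K)$. This group is transitive on $\Sigma_i\times\Sigma_j$ for $i\neq j$, so the subspaces of functions with mean zero are pairwise orthogonal. Hence $\rank\mathcal{X}=1+\sum_i([L_i:K]-1)$, and
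\[
\trdeg_{\oK}\oK(P_1,\dots,P_n)=1+\sum_{i=1}^n\Big(\frac{r_i^2}{[L_i:K]}-1\Big).
\]
This is the formula found in \cite{CG25} and \cite{MN26} under their hypotheses.
\end{example}

We end with the form of Theorem~\ref{T:D} that we apply to modular forms. Keep its hypothesis, and let $\bg=(\bg_i)_i$ be the generic point in its proof. The rows of $P_i$ span the space $H_i$ attached to $\phi_i$ in \S\ref{SS:DM}, so $H_i=\Hom_K(V_i,\oK)\circ\bg_i$. For a field $K\subseteq L'\subseteq L_i$, let $H_i^{L'}$ be the space of $L'$-linear elements of $H_i$. Since $\bg_i$ commutes with $L_i$, we have
\begin{equation}\label{E:HL}
H_i^{L'}=\Hom_{L'}(V_i,\oK)\circ\bg_i.
\end{equation}
Choose a basis $\eta_{i,1}=\ell_i,\eta_{i,2},\dots,\eta_{i,s_i}$ of $H_i^{L_i}$ and an $L_i$-basis $v_{i,1},\dots,v_{i,s_i}$ of $V_i$. Put
\[
Q_i:=\big(\eta_{i,j}(v_{i,k})\big)_{j,k}\in\GL_{s_i}(\CI),\qquad d_i:=\det Q_i.
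\]
The first row of $Q_i$ is $(v_{i,1},\dots,v_{i,s_i})$. In particular, if $\phi_i$ has CM, then $d_i\sim\lambda$ for every non-zero period $\lambda$ of $\phi_i$.

\begin{corollary}\label{C:Q}
\begin{itemize}
\item[(i)] Omit one entry from each $Q_i$. The remaining entries of $Q_1,\dots,Q_n$ are algebraically independent over $\oK(d_1,\dots,d_n)$.
\item[(ii)] Attach the function $\sum_ia_i\chi_{L_i}$ to the monomial $\prod_id_i^{a_i}$, where $a_i\in\ZZ$. The transcendence degree over $\oK$ of any set of monomials is the dimension of the $\QQ$-span of their functions. In particular, a monomial lies in $\oK$ if and only if its function is zero.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{E:HL}, $Q_i$ is the matrix of $\bg_i$ on $V_i\otimes_{L_i}\CI$, multiplied on the left by an element of $\GL_{s_i}(\oK)$. So $(Q_i)_i$ is a generic point of a translate of the image of $G_{\oK}$ in $\prod_i\GL(V_{i,\id})$. This image contains $\prod_i\SL(V_{i,\id})$. Hence $(Q_i)_i$ is generic over $\oK(d_1,\dots,d_n)$ among the tuples of matrices with determinants $d_1,\dots,d_n$, which proves (i).

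Let $\mu_i$ be the character of $S_{\oK}$ given by the multiplication map $L_i\otimes_K\oK\to\oK$. Then $d_i\sim\mu_i(\det\bg)$, and $\det\bg$ is a generic point of $S$. The transcendence degree of a set of characters of a connected group is the rank of the group that they generate. This rank can be computed after pulling back to $T_M$. By \eqref{E:split}, the characters of $(T_M)_{\oK}$ are the integer valued functions on $\Hom_K(M,\oK)$. The character $\mu_i\circ\Nm$ takes the value $p^{e-e_i}$ at those $\sigma$ with $\sigma|_{L_i}=\id$, and it vanishes elsewhere. As a function on $\Aut(\oK/K)$, it is $p^e\chi_{L_i}$. This proves (ii).
\end{proof}

\section{Special values of Drinfeld modular forms of arbitrary rank}
In this section, we use the notation of \S\ref{SS:rank} and prove Theorems~\ref{T:B} and~\ref{T:C}. We fix a Drinfeld $B$-module $\phi_0$ of rank one over $\oK$ and a non-zero period $\xi$ of it. For $B=A$, we take the Carlitz module and $\xi=\tilde\pi$.

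\subsection{Values at algebraic points}\label{SS:arith}
For an algebraic point $z$, put $\varpi_z:=\omega_z/\xi$. This number is well defined up to $\oK^\times$. If $\gamma\in\GL_r(F)$, then $j(\gamma;z)\Lambda_{\gamma\cdot z}$ is commensurable with $\Lambda_z$. Hence $\gamma\cdot z$ is algebraic, and we may take
\begin{equation}\label{E:orbit}
\omega_{\gamma\cdot z}=j(\gamma;z)\,\omega_z.
\end{equation}

Let $\Gamma\subset\GL(Y)$ be a principal congruence subgroup of non-trivial level. Then $\Gamma\backslash\Omega^r$ is a connected component of a fine moduli space of Drinfeld $B$-modules with level structure. This component has a model $\mathcal{M}$ over $\oK$. Let $\mathcal{L}$ be the dual of the Lie algebra of the universal module over $\mathcal{M}$. Modular forms of weight $k$ are algebraic sections of $\mathcal{L}^k$ over $\CI$ (see \cite{BBP24}).

\begin{definition}
An \emph{arithmetic meromorphic Drinfeld modular form} of weight $k\in\ZZ$ is a function $f(z)=\mathbf{f}(\phi^{\xi\Lambda_z})$, where $\mathbf{f}$ is a rational section of $\mathcal{L}^k$ over $\oK$ for some $\Gamma$. The level structure is the one determined by $z$.
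\end{definition}

\begin{remark}\label{R:arith}
This includes the forms considered in \cite{Cha12}, \cite{CG23} and \cite{CG25}. Let $\Delta(z)$ be the leading coefficient of $\phi^{\xi\Lambda_z}_\theta$, and let $w$ be its weight. The field $\oK(\mathcal{M})$ is algebraically closed in $\CI(\mathcal{M})$. So a modular form $f$ of weight $k$ is arithmetic as soon as $f^w/\Delta^k$ is algebraic over $\oK(\mathcal{M})$.

Suppose that $B=A$, that $r=2$, and that $f$ has expansion coefficients in $\oK$. The polynomial relations of bounded degree between $f^w/\Delta^k$ and the $j$-invariant are the solutions of a linear system over $\oK$. There is a non-zero relation over $\CI$, so there is one over $\oK$. In higher rank, the arithmetic forms of \cite{CG25} are integral over a $\oK$-algebra generated by normalized Eisenstein series of weight one \cite[\S3]{CG25}, and the same criterion applies.
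\end{remark}

\begin{lemma}\label{L:value}
Let $f$ be an arithmetic meromorphic form of weight $k$ which is holomorphic at an algebraic point $z$. Then $f(z)\in\oK\cdot\varpi_z^k$.
\end{lemma}

\begin{proof}
By homogeneity, $f(z)=\varpi_z^k\,\mathbf{f}(\phi^{\omega_z\Lambda_z})$. The module $\phi^{\omega_z\Lambda_z}$ and its level structure are defined over $\oK$. They give a point of $\mathcal{M}(\oK)$ at which $\mathbf{f}$ is regular, together with a basis over $\oK$ of the fiber of $\mathcal{L}$. Hence the last factor lies in $\oK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
By Lemma~\ref{L:value}, we may replace $f_i(z_i)$ by $\omega_{z_i}/\xi$. Consider the family formed by $\phi_0$ and by the modules with lattices $\omega_z\Lambda_z$, where $z$ runs through $\mathcal{Z}$ and through the CM points among the $z_i$. Regarded as Drinfeld $A$-modules, they have the endomorphism fields $F$ and $L_z$. The members without CM have equal ranks and are pairwise non-isogenous. By Remark~\ref{R:twist}, Corollary~\ref{C:Q} applies.

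By part (ii) of that corollary, the numbers $\omega_{z_i}/\xi$ coming from CM points have as transcendence degree the first term in the theorem. By part (i), the union of $L_z$-bases of the spaces $\omega_zF\Lambda_z$, for $z\in\mathcal{Z}$, is algebraically independent over a field containing $\xi$ and the periods of the CM modules. If $z_i=\gamma_i\cdot z$, then $\omega_{z_i}=j(\gamma_i;z)\omega_z$ lies in $\omega_zF\Lambda_z$ by \eqref{E:orbit}. In each orbit, choose a maximal $L_z$-linearly independent subset of these elements and complete it to a basis. The other $\omega_{z_i}$ in the orbit are $\oK$-linear combinations of the chosen ones. This gives the second term.
\end{proof}

\subsection{Relations among values at CM points}\label{SS:CM}
If $z$ is a CM point, then $F\Lambda_z=L_z$. So two CM points lie in the same orbit if and only if their fields are equal. The fields which occur are the extensions of degree $r$ with a single place above $\infty$. Indeed, an $F$-basis of such a field is linearly independent over $F_\infty$. By Theorem~\ref{T:B}, independence holds in rank $r$ if and only if the functions $\chi_L-\chi_F$ attached to these fields are linearly independent.

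All these functions are supported on $G_F:=\Aut(\oK/F)$, where $\chi_F=1$. We give $G_F$ its Haar probability measure. If $[L:F]=r$, then $\chi_L$ has mean $1/r$, and we put $\chi_L^0:=\chi_L-1/r$.

\begin{lemma}\label{L:orth}
Let $L_1,\dots,L_n$ be distinct extensions of $F$ of degree $r$.
\begin{itemize}
\item[(i)] If $L_1$ and $L_2$ are linearly disjoint over $F$, then $\chi^0_{L_1}$ and $\chi^0_{L_2}$ are orthogonal.
\item[(ii)] If the non-zero functions among the $\chi^0_{L_i}$ are linearly independent, then so are $\chi_{L_1}-1,\dots,\chi_{L_n}-1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the maximal separable subextensions are linearly disjoint. So $\chi_{L_1}\chi_{L_2}$ has mean $1/r^2$, as required. For (ii), note that $\chi^0_L=0$ only if $L/F$ is purely inseparable, that is, if $L=F^{1/r}$. In that case, $\chi_L-1$ is a non-zero constant. Projecting a linear relation to the functions of mean zero shows that all the other coefficients vanish, and then so does this one.
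\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Part (i) follows from Theorem~\ref{T:B} and Lemma~\ref{L:orth}.

We prove (ii). An extension $L$ of prime degree $r$ is separable or purely inseparable. In the separable case, write $\QQ[\Hom_F(L,\oK)]=\QQ\oplus U_L$ as a representation of $G_F$. Some element of $G_F$ acts as an $r$-cycle, so $U_L$ is irreducible over $\QQ$. The permutation character is $\sum_\sigma\chi_{\sigma L}$, where $\sigma$ runs through $\Hom_F(L,\oK)$. Hence two non-conjugate arithmetically equivalent fields $L$ and $L'$ give the non-trivial relation
\[
\sum_\sigma(\chi_{\sigma L}-1)=\sum_{\sigma'}(\chi_{\sigma'L'}-1).
\]
If each has a single place above $\infty$, then independence fails.

Conversely, suppose that there is no such pair. Let $L$ and $L'$ be non-conjugate separable fields of CM points. Then $U_L\not\cong U_{L'}$, so $G_F$ is transitive on $\Hom_F(L,\oK)\times\Hom_F(L',\oK)$. This means that $L$ and $L'$ are linearly disjoint. By Lemma~\ref{L:orth}, it remains to show that the functions $\chi^0$ of the distinct conjugates of a single field $L$ are linearly independent. This is clear if $L/F$ is Galois. Otherwise, consider the linear map on $\QQ\oplus U_L$ given by $\sigma\mapsto\chi^0_{\sigma L}$. It is equivariant for the conjugation action on functions. It is non-zero on $\QQ$, as the value at the identity shows. It is non-zero on $U_L$, because the conjugates of $L$ are not all equal. Hence it is injective.

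The last assertion of (ii) follows from a known consequence of the classification of finite simple groups \cite{Fei80,Gur83}. If a finite group has two non-conjugate subgroups of prime index $r$ with the same permutation character, then $r=11$ or $r=(Q^d-1)/(Q-1)$ with $Q$ a prime power and $d\geq3$.

We prove (iii). Let $d$ be a divisor of $r$ with $1<d<r$. Choose a separable quadratic extension $F'/F$ in which $\infty$ splits into places $\infty_1,\infty_2$ and another place $v$ splits into $v_1,v_2$. By the Grunwald--Wang theorem, which has no exceptional case for function fields \cite[Ch.~X]{AT09}, a character $G_{F'}\to\ZZ/r\ZZ$ can be prescribed on finitely many decomposition groups. Choose a character $\alpha$ which is surjective at $\infty_1$ and trivial at $\infty_2,v_1,v_2$. Choose a character $\alpha'$ which is surjective at $v_1$ and trivial at $\infty_1,\infty_2,v_2$. Put $\beta:=\alpha+d\alpha'$.

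Induction of $\alpha$ gives a homomorphism $G_F\to(\ZZ/r\ZZ)^2\rtimes\ZZ/2\ZZ$. Taking the difference of the two coordinates, we obtain a homomorphism to the dihedral group,
\[
\rho_\alpha:G_F\longrightarrow(\ZZ/r\ZZ)\rtimes\{\pm1\}.
\]
It maps a decomposition group at $\infty$ onto $\ZZ/r\ZZ$ and maps $G_F\setminus G_{F'}$ to reflections, so it is surjective. For $b\in\ZZ/r\ZZ$, let $L_{\alpha,b}$ be the separable extension fixed by the preimage of $\{1,(b,-1)\}$. These are $r$ distinct fields of degree $r$, and each has a single place above $\infty$. The same holds for the fields $L_{\beta,b}$ defined by $\beta$. A decomposition group at $v$ has trivial image under $\rho_\alpha$, and it has image $d\ZZ/r\ZZ\neq0$ under $\rho_\beta$. So $v$ splits completely in every $L_{\alpha,b}$ and in no $L_{\beta,b}$. Thus all $2r$ fields are distinct.

Now consider the function
\[
\sum_{b\equiv0\ (\mathrm{mod}\ d)}(\chi_{L_{\alpha,b}}-1)\ -\sum_{b\equiv1\ (\mathrm{mod}\ d)}(\chi_{L_{\alpha,b}}-1).
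\]
It equals $1$ where $\rho_\alpha\equiv(0,-1)$ modulo $d$, it equals $-1$ where $\rho_\alpha\equiv(1,-1)$ modulo $d$, and it vanishes elsewhere. Since $\rho_\alpha\equiv\rho_\beta$ modulo $d$, it is unchanged when $\alpha$ is replaced by $\beta$. This is a non-trivial linear relation among the functions of $4r/d$ distinct fields.
\end{proof}

Relations occur even among non-isomorphic abelian CM fields.

\begin{example}
Let $B=A$, let $q$ be odd and let $r=4$. Choose a non-square $\zeta\in\Fq$ and distinct monic irreducible polynomials $a_1,a_2,a_3\in A$ of even degree. For $i\neq j$, put $L_{ij}:=K(\sqrt{\theta a_i},\sqrt{\zeta a_j})$. The $a_i$ are squares in $K_\infty$, so each of these six distinct fields has a single place above $\infty$. Let $\varpi_{ij}$ be the number $\varpi_z$ for a CM point $z$ with field $L_{ij}$. If $\varepsilon_a$ is the quadratic character of $K(\sqrt a)$, then
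\[
4\chi_{L_{ij}}=1+\varepsilon_{\theta a_i}+\varepsilon_{\zeta a_j}+\varepsilon_{\zeta\theta a_ia_j}.
\]
Corollary~\ref{C:Q}(ii) therefore gives $\varpi_{12}\varpi_{23}\varpi_{31}\sim\varpi_{21}\varpi_{32}\varpi_{13}$.
\end{example}

\section{Special values of nearly holomorphic Drinfeld modular forms}
In this final section we take $r=2$, identify $\Omega^2$ with $\CI\setminus F_\infty$, and prove Theorem~\ref{T:A} for the coefficient ring $B$. Nearly holomorphic forms over general coefficient rings are studied by Gezmi\c{s} and Venkata \cite{GV25}. We only need the following explicit description.

\subsection{The function $E_2$ and quasi-periods}
Let $\psi$ be a continuous $F_\infty$-automorphism of $\CI$. With $\Delta$ as in Remark~\ref{R:arith}, put
\[
E(z):=\frac{1}{\xi}\,\frac{\Delta'(z)}{\Delta(z)},\qquad E_2(z):=E(z)-\frac{1}{\xi(z-\psi(z))}.
\]
By an \emph{arithmetic nearly holomorphic form} of weight $k$, we mean a finite sum $\ff=\sum_jg_jE_2^j$, where $g_j$ is an arithmetic modular form of weight $k-2j$. For $B=A$ and $Y=A^2$, the functions $E$ and $E_2$ are those of \S\ref{SS:nearly}, and the forms considered there are arithmetic in this sense by Remark~\ref{R:arith}.

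Let $z$ be an algebraic point with $\psi(z)\neq z$, and write $\omega:=\omega_z$. Let $V=F\omega z+F\omega$, $H$ and $\ell$ be attached to the lattice $\omega\Lambda_z$. By \eqref{E:HL}, the space $H^F$ has dimension two over $\oK$ and spans $\Hom_F(V,\CI)$ over $\CI$. For $B=A$, the next lemma is the Legendre relation together with a formula of Gekeler \cite[Thm.~7.10]{Gek89b}.

\begin{lemma}\label{L:E}
There is a basis $\ell,\eta$ of $H^F$ such that $\eta_1:=\eta(\omega z)$ and $\eta_2:=\eta(\omega)$ satisfy
\[
\omega(z\eta_2-\eta_1)=\xi,\qquad E(z)=\frac{\omega\eta_2}{\xi^2}.
\]
\end{lemma}

\begin{proof}
Keep $\omega$ fixed and let $z'$ vary. Write $e(z',x)$ for the exponential function of $\omega\Lambda_{z'}$. It is holomorphic in both variables, and
\begin{equation}\label{E:family}
e(z',\theta x)=\theta e(z',x)+\sum_{j=1}^{d}b_j(z')e(z',x)^{q^j},\qquad d:=2[F:K].
\end{equation}
Here $b_j(z)\in\oK$, and $b_d$ is a constant multiple of $\Delta$. Define a linear form $\kappa$ on $\Hom_K(V,\CI)$ by $\kappa(\sum_{j=1}^dc_j\eta_{\tau^j}):=c_d/b_d(z)$. Then $\kappa(H)\subseteq\oK$ and $\kappa(\ell)=-1$. So we can choose a basis $\ell,\eta$ of $H^F$ with $\kappa(\eta)=0$.

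Apply Theorem~\ref{T:D} to $\phi_0$ and $\phi^{\omega\Lambda_z}$, and let $(\bg_0,\bg_1)$ be the resulting generic point. By \eqref{E:HL}, the number $\omega(z\eta_2-\eta_1)$ is a non-zero algebraic multiple of the determinant of $\bg_1$ on $V\otimes_F\CI$. This determinant is the image of $\Nm_{L_z/F}(\det_{L_z}\bg_1)$ under the multiplication map $F\otimes_K\CI\to\CI$. By the definition of $S$ and the transitivity of norms, $\Nm_{L_z/F}(\det_{L_z}\bg_1)=\bg_0$, and the image of $\bg_0$ lies in $\oK^\times\xi$. After scaling $\eta$, we obtain the first identity.

Let $\cF(x)$ be the derivative of $e(z',x)$ with respect to $z'$ at $z'=z$. Differentiating \eqref{E:family} shows that $\cF=\cF_m$ for $m:=\sum_jb_j'(z)\tau^j$. Hence $\kappa(\eta_m)=\xi E(z)$. Differentiating $e(z',\omega(y_1z'+y_2))=0$ for $(y_1,y_2)\in Y$ gives
\[
\eta_m\big(\omega(y_1z+y_2)\big)=-\omega y_1.
\]
So $\eta_m$ is $F$-linear, and $\eta_m=-\xi E(z)\ell+c\eta$ for some $c\in\CI$. Evaluating at $\omega$ and at $\omega z$, we get
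\[
0=-\xi E(z)\omega+c\eta_2,\qquad-\omega=-\xi E(z)\omega z+c\eta_1.
\]
These equations give $c=\omega/(z\eta_2-\eta_1)=\omega^2/\xi$, and the second identity follows.
\end{proof}

\begin{proposition}\label{P:e}
Put $\fe(z):=E_2(z)/\varpi_z^2$.
\begin{itemize}
\item[(i)] For $\gamma\in\GL_2(F)$, we have $\fe(\gamma\cdot z)\in\oK^\times\fe(z)+\oK$.
\item[(ii)] If $z$ is a CM point, then $\fe(z)\in\oK$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathbf{v}:=\omega z\otimes1-\omega\otimes\psi(z)\in V\otimes_F\CI$. By Lemma~\ref{L:E},
\[
\fe(z)=\frac{\eta_2}{\omega}-\frac{z\eta_2-\eta_1}{\omega(z-\psi(z))}=\frac{\eta_1-\psi(z)\eta_2}{\omega(z-\psi(z))}=\frac{\eta(\mathbf{v})}{\ell(\mathbf{v})}.
\]
The vector $\mathbf{v}$ spans the kernel of the $\CI$-linear extension of the $F$-linear map $\psi|_V$. With the normalization \eqref{E:orbit}, replacing $z$ by $\gamma\cdot z$ therefore changes neither $V$, nor $H^F$, nor the line $\CI\mathbf{v}$. It only replaces $\eta$ by an element of $\oK^\times\eta+\oK\ell$. This proves (i).

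If $z$ is a CM point, then $\psi(z)\neq z$ is the other root of its minimal polynomial over $F$. Composition with multiplication by $z$ preserves $H^F$ by \eqref{E:HL}, and its eigenvalues there are $z$ and $\psi(z)$. The map $\ell$ is an eigenvector for $z$. An eigenvector $\ell'$ for $\psi(z)$ satisfies $\ell'(\mathbf{v})=0$. Writing $\eta=a\ell+a'\ell'$ with $a,a'\in\oK$, we find $\fe(z)=a$.
\end{proof}

For $B=A$, part (ii) is due to Chen and Gezmi\c{s} \cite[\S6]{CG23}. Let $\ff$ be an arithmetic nearly holomorphic form of weight $k$, and let $\gamma\in\GL_2(F)$. Lemma~\ref{L:value}, Proposition~\ref{P:e} and \eqref{E:orbit} give a polynomial $\mathsf{p}\in\oK[X]$ such that
\begin{equation}\label{E:value}
\ff(\gamma\cdot z)=j(\gamma;z)^k\,\varpi_z^k\,\mathsf{p}(\fe(z)).
\end{equation}

\subsection{Algebraic independence of special values}
Theorem~\ref{T:A} is the case $B=A$ of the following result.

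\begin{theorem}\label{T:nearly}
Let $z_1,\dots,z_n$ be algebraic points in distinct $\GL_2(F)$-orbits. For each $i$, let $\psi_i$ be a continuous $F_\infty$-automorphism of $\CI$ with $\psi_i(z_i)\neq z_i$, and use it to define $E_2(z_i)$.
\begin{itemize}
\item[(i)] The numbers $\xi,\varpi_{z_1},\dots,\varpi_{z_n}$, together with $z_i$ and $E_2(z_i)$ for all $i$ such that $z_i$ is not a CM point, are algebraically independent.
\item[(ii)] If $\ff_1,\dots,\ff_n$ are arithmetic nearly holomorphic forms of non-zero weights with $\ff_i(z_i)\neq0$, then $\xi,\ff_1(z_1),\dots,\ff_n(z_n)$ are algebraically independent.
\end{itemize}
\end{theorem}

\begin{proof}
Each $\psi_i$ is an isometry which preserves $\oK$. It carries the exponential function of $\omega\Lambda_z$ to that of $\psi_i(\omega)\Lambda_{\psi_i(z)}$. Hence $\psi_i(z_i)$ is an algebraic point, and it is a CM point only if $z_i$ is. Choose a finite set $\mathcal{Z}$ of non-CM algebraic points in distinct orbits which, for every non-CM point $z_i$, contains $z_i$ and meets the orbit of $\psi_i(z_i)$. As in the proof of Theorem~\ref{T:B}, we apply Corollary~\ref{C:Q} to $\phi_0$ and to the modules attached to $\mathcal{Z}$ and to the CM points among the $z_i$.

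The fields of these CM points are distinct separable quadratic extensions of $F$. By Lemma~\ref{L:orth}(i), their functions $\chi_L$, together with $\chi_F$, are linearly independent. By Corollary~\ref{C:Q}(ii), $\xi$ and the numbers $\varpi_{z_i}$ of the CM points are algebraically independent. Let $\mathcal{K}_0$ be the field that they generate over $\oK$.

For $z\in\mathcal{Z}$ we have $L_z=F$. So we may take the corresponding matrix in Corollary~\ref{C:Q} to be
\[
\begin{pmatrix}\omega_zz&\omega_z\\ \eta_{z,1}&\eta_{z,2}\end{pmatrix},
\]
with second row given by Lemma~\ref{L:E}. By part (i) of the corollary, the numbers $z$, $\varpi_z$ and $\eta_{z,2}$, for $z\in\mathcal{Z}$, are algebraically independent over $\mathcal{K}_0$. Put $\mathcal{K}_1:=\mathcal{K}_0(z,\varpi_z\mid z\in\mathcal{Z})$. If $z_i$ is not a CM point, then $\psi_i(z_i)\in\mathcal{K}_1$ by the choice of $\mathcal{Z}$. Therefore
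\[
E_2(z_i)=\frac{\varpi_{z_i}}{\xi}\,\eta_{z_i,2}-\frac{1}{\xi(z_i-\psi_i(z_i))}\in\mathcal{K}_1^\times\,\eta_{z_i,2}+\mathcal{K}_1.
\]
So these values are algebraically independent over $\mathcal{K}_1$, and (i) follows.

Put $\mathcal{K}_2:=\oK(\fe(z_1),\dots,\fe(z_n))$. By (i) and Proposition~\ref{P:e}(ii), the numbers $\xi,\varpi_{z_1},\dots,\varpi_{z_n}$ are algebraically independent over $\mathcal{K}_2$. By \eqref{E:value}, we have $\ff_i(z_i)\in\mathcal{K}_2^\times\,\varpi_{z_i}^{k_i}$, where $k_i\neq0$ is the weight of $\ff_i$. This proves (ii).
\end{proof}

Finally, the algebraicity in Proposition~\ref{P:e}(ii) characterizes CM points among the algebraic points.

\begin{corollary}
Let $z$ be a non-CM algebraic point with $\psi(z)\neq z$, and let $\ff=\sum_jg_jE_2^j$ be an arithmetic nearly holomorphic form of weight $k$. Then $\ff(z)\in\oK\cdot\varpi_z^k$ if and only if $g_j(z)=0$ for all $j\geq1$. In particular, $\ff(z)=0$ only if every $g_j$ vanishes at $z$.
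\end{corollary}

\begin{proof}
We have $\ff(z)/\varpi_z^k=\sum_j\big(g_j(z)/\varpi_z^{k-2j}\big)\fe(z)^j$. The coefficients lie in $\oK$ by Lemma~\ref{L:value}, and $\fe(z)$ is transcendental by Theorem~\ref{T:nearly}(i).
\end{proof}

\begin{thebibliography}{BCPW22}

\bibitem[AT09]{AT09} E. Artin and J. Tate, \textit{Class Field Theory}, AMS Chelsea Publishing, Providence, 2009.

\bibitem[BBP24]{BBP24} D. Basson, F. Breuer, and R. Pink, \textit{Drinfeld modular forms of arbitrary rank}, Mem. Amer. Math. Soc. \textbf{304} (2024).

\bibitem[BCPW22]{BCPW22} W. D. Brownawell, C.-Y. Chang, M. A. Papanikolas, and F.-T. Wei, \textit{Function field analogue of Shimura's conjecture on period symbols}, arXiv:2203.09131, 2022.

\bibitem[Cha12]{Cha12} C.-Y. Chang, \textit{Special values of Drinfeld modular forms and algebraic independence}, Math. Ann. \textbf{352} (2012), 189--204.

\bibitem[CP12]{CP12} C.-Y. Chang and M. A. Papanikolas, \textit{Algebraic independence of periods and logarithms of Drinfeld modules}, with an appendix by B. Conrad, J. Amer. Math. Soc. \textbf{25} (2012), 123--150.

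\bibitem[CG23]{CG23} Y.-T. Chen and O. Gezmi\c{s}, \textit{Nearly holomorphic Drinfeld modular forms and their special values at CM points}, arXiv:2309.01761, version of September 2023.

\bibitem[CG25]{CG25} Y.-T. Chen and O. Gezmi\c{s}, \textit{On special values of meromorphic Drinfeld modular forms of arbitrary rank at CM points}, arXiv:2512.04490, 2025.

\bibitem[DF26]{DF26} L. Duan and J. Fang, \textit{Galois representation of the product of two Drinfeld modules of generic characteristic}, with an appendix by X. Li, arXiv:2603.27710, 2026.

\bibitem[Fei80]{Fei80} W. Feit, \textit{Some consequences of the classification of finite simple groups}, in: The Santa Cruz Conference on Finite Groups, Proc. Sympos. Pure Math. \textbf{37}, Amer. Math. Soc., 1980, 175--181.

\bibitem[Gek88]{Gek88} E.-U. Gekeler, \textit{On the coefficients of Drinfeld modular forms}, Invent. Math. \textbf{93} (1988), 667--700.

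\bibitem[Gek89a]{Gek89a} E.-U. Gekeler, \textit{On the de Rham isomorphism for Drinfeld modules}, J. Reine Angew. Math. \textbf{401} (1989), 188--208.

\bibitem[Gek89b]{Gek89b} E.-U. Gekeler, \textit{Quasi-periodic functions and Drinfeld modular forms}, Compos. Math. \textbf{69} (1989), 277--293.

\bibitem[GV25]{GV25} O. Gezmi\c{s} and S. C. Venkata, \textit{On nearly holomorphic Drinfeld modular forms for admissible coefficient rings}, arXiv:2503.01357, 2025.

\bibitem[Gur83]{Gur83} R. M. Guralnick, \textit{Subgroups inducing the same permutation representation}, J. Algebra \textbf{81} (1983), 312--319.

\bibitem[MN26]{MN26} A. Maurischat and C. Namoijam, \textit{Algebraic independence of periods of Anderson modules and their hyperderivatives}, arXiv:2609.24699, 2026.

\bibitem[Pap08]{Pap08} M. A. Papanikolas, \textit{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

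\bibitem[Pel08]{Pel08} F. Pellarin, \textit{Aspects de l'ind\'ependance alg\'ebrique en caract\'eristique non nulle}, S\'eminaire Bourbaki, Ast\'erisque \textbf{317} (2008), 205--242.

\bibitem[Pin97]{Pin97} R. Pink, \textit{Hodge structures over function fields}, preprint, 1997.

\bibitem[Rib76]{Rib76} K. A. Ribet, \textit{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. \textbf{98} (1976), 751--804.

\bibitem[Ser88]{Ser88} J.-P. Serre, \textit{Algebraic Groups and Class Fields}, Grad. Texts in Math. \textbf{117}, Springer, New York, 1988.

\bibitem[Shi07]{Shi07} G. Shimura, \textit{Elementary Dirichlet Series and Modular Forms}, Springer Monographs in Mathematics, Springer, New York, 2007.

\bibitem[Ste68]{Ste68} R. Steinberg, \textit{Lectures on Chevalley Groups}, Yale University, New Haven, 1968.

\end{thebibliography}

\end{document}
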